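\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\def\epsilon{\varepsilon}
\def\m{\mathbf{m}}
\def\bv{\mathbf{v}}
\def\w{\mathbf{w}}
\def\p{\mathbf{p}}
\def\h{\mathbf{h}}
\def\f{\mathbf{f}}
\def\g{\mathbf{g}}
\def\br{\mathbf{r}}
\def\J{\mathbf{J}}
\def\bR{\mathbf{R}}
\def\bu{\mathbf{u}}
\def\bxi{\boldsymbol{\xi}}
\def\brho{\boldsymbol{\rho}}
\def\bsig{\boldsymbol{\sigma}}
\def\d{\,\mathrm{d}}
\def\ii{\mathrm{i}}
\def\bdiv{\mathrm{div}}
\def\hd{\mathbf{h}_{\mathrm{d}}}
\def\ha{\mathbf{h}_{\mathrm{a}}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\Q{\mathcal{Q}}
\def\F{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\fc{\mathfrak{c}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

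\begin{document}
\title[Optimal homogenization rates for the LLG equation]{Optimal homogenization rates for the Landau-Lifshitz-Gilbert equation with natural boundary condition, uniformly in the damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full Landau-Lifshitz-Gilbert equation for a periodic composite with natural boundary condition in dimensions $n\le3$. For prepared data, every weak solution satisfying the energy inequality stays within $O(\epsilon)$ of the homogenized solution in $L^2$, and within $O(\epsilon)$ of its corrected version in $H^1$, as long as the homogenized solution is regular. Both rates are optimal. The stray field is included, the coefficients are only bounded and measurable, and the constants are uniform down to zero damping. In three dimensions this improves the short-time rates $\epsilon^{5/6}$ and $\epsilon^{1/2}$ of Chen, Liu and Sun. For positive damping we obtain the same rates, apart from an initial layer in $H^1$, when both equations start from the same datum. The estimates are then also uniform for all time if the homogenized solution relaxes to a nondegenerate local minimizer.
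\end{abstract}

\maketitle

\section{Introduction}

Consider a ferromagnetic composite in a bounded domain $\Omega\subset\R^n$, $n=1,2,3$, with a microstructure of period $\epsilon$. Its exchange matrix $a$, anisotropy constant $K$ and saturation magnetization $M_s$ are periodic functions with cell $Y=[0,1]^n$. We write $k^\epsilon(x)=k(x/\epsilon)$ for any periodic $k$, and $M^\epsilon=M_s(x/\epsilon)$. The energy of a magnetization $\m:\Omega\to S^2$ is
\begin{equation*}
\begin{gathered}
\G^\epsilon[\m]=\frac12\int_\Omega a^\epsilon\nabla\m\cdot\nabla\m+\frac12\int_\Omega B^\epsilon\m\cdot\m-\int_\Omega\f^\epsilon\cdot\m,\\
B^\epsilon\m=K^\epsilon(\m\cdot\bu)\bu-\mu_0M^\epsilon\hd[M^\epsilon\m],\qquad \f^\epsilon=M^\epsilon\ha .
\end{gathered}
\end{equation*}
Here $\bu$ is the anisotropy axis, $\mu_0\ge0$, and $\ha$ is the applied field. The stray field is $\hd[\m]=\nabla U_m\in L^2(\R^n)$, where $\Delta U_m=-\bdiv(\m\mathcal X_\Omega)$ in $\R^n$. For $n<3$ we regard $\R^n$ as a subspace of $\R^3$. The dynamics is given by the Landau-Lifshitz-Gilbert (LLG) equation
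\begin{equation}\label{LLG}
\left\{\begin{aligned}
&\partial_t\m^\epsilon-\alpha\,\m^\epsilon\times\partial_t\m^\epsilon=-\m^\epsilon\times\mathcal H^\epsilon(\m^\epsilon)&&\text{in }\Omega,\\
&\nu\cdot a^\epsilon\nabla\m^\epsilon=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
with $\mathcal H^\epsilon(\m)=\bdiv(a^\epsilon\nabla\m)-B^\epsilon\m+\f^\epsilon$ and damping $\alpha\ge0$. The customary factor $1+\alpha^2$ has been absorbed into the time variable.

To describe the limit, let $\chi_j$ and $U$ be the periodic functions of mean zero with
\[
\bdiv\big(a(e_j+\nabla\chi_j)\big)=0,\qquad \Delta U=M^0-M_s,
\]
where $M^0$ and $K^0$ denote the means of $M_s$ and $K$. Set
\begin{equation*}
\begin{gathered}
a^0e_j=\int_Ya(e_j+\nabla\chi_j),\qquad \mathbf H^0_{\mathrm d}=\int_YM_s\nabla^2U,\qquad \f^0=M^0\ha,\\
B^0\m=K^0(\m\cdot\bu)\bu-\mu_0(M^0)^2\hd[\m]-\mu_0\mathbf H^0_{\mathrm d}\m .
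\end{gathered}
\end{equation*}
Define $\G^0$ and $\mathcal H^0$ with these coefficients. The homogenized problem is
\begin{equation}\label{LLG0}
\left\{\begin{aligned}
&\partial_t\m_0-\alpha\,\m_0\times\partial_t\m_0=-\m_0\times\mathcal H^0(\m_0)&&\text{in }\Omega,\\
&\nu\cdot a^0\nabla\m_0=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}

The limit of the energy was identified in \cite{AD}. Qualitative results for the dynamics can be found in \cite{Sa,ABMN,CDMSZ}. Leitenmaier and Runborg \cite{LR} obtained the rate $O(\epsilon)$ in $L^2$ for the exchange field on a torus, assuming that $\|\nabla\m^\epsilon\|_{L^\infty}$ is bounded uniformly in $\epsilon$.

The closest work is that of Chen, Liu and Sun \cite{CLS}, who treat the full problem \eqref{LLG}. They assume $\alpha>0$, smooth coefficients, prepared data, $\m^\epsilon\in L^\infty(0,T;H^2)$ and $\m_0\in L^\infty(0,T;H^6)$. On a possibly shorter interval $(0,T^*)$ their rates are
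\begin{equation}\label{old}
\begin{array}{l|cc}
 & L^2 & H^1\\ \hline
\mu_0>0,\ n=3 & \epsilon^{5/6} & \epsilon^{1/2}\\
\mu_0>0,\ n=2 & \epsilon|\ln\epsilon|^2 & \epsilon^{1/2}\\
\mu_0=0 & \epsilon|\ln\epsilon|^2 & \epsilon|\ln\epsilon|^2
\end{array}
\end{equation}
Guan, Qi and Sun \cite{GQS} carried this analysis over to periodic boundary conditions and tested it numerically.

We replace every entry of \eqref{old} by $\epsilon$ and show that this is optimal. The estimates hold for weak solutions and measurable coefficients, on the whole interval where $\m_0$ is bounded in $H^5$. For prepared data they are uniform as $\alpha\to0$ and include $\alpha=0$, where the equation is of Schr\"odinger type and has no smoothing. We know of no earlier rate in that case. For $\alpha>0$ we also treat unprepared data $\m^\epsilon(0)=\m_0(0)$, and infinite time intervals.

The first step is to measure the consistency error in the dual of $H^1(\Omega)$. In this norm the boundary layer of the stray field has size $\epsilon$, and no second-order corrector is needed. As in \cite{CLS}, we use the Neumann corrector of Kenig, Lin and Shen \cite{KLS}. We estimate it by duality, following ideas from the linear theory \cite{Su,Sh}. Its gradient may be unbounded, but it is a multiplier from $H^1$ to $L^2$. For the cell corrector this property was used by Zhikov and Pastukhova \cite{ZP}.

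The second step is a stability estimate in $H^1$ that accepts such a weak residual. We project the corrected solution onto $S^2$ and prove an exact identity for a modulated energy. Relative energies were used for weak-strong uniqueness with constant coefficients in \cite{MZW,DS,DIP}. Our functional contains the Lagrange multiplier of the constraint $|\m|=1$. As a result, the identity involves no second spatial derivatives of the oscillating approximate solution, and it closes without dissipation.

For unprepared data we add an initial layer. On the torus such a layer appears in \cite{LR} as a function of $t/\epsilon^2$. Here it also interacts with the boundary, and we define it by the Neumann heat semigroup at complex times.

Section \ref{sec:main} states the results and derives the first of them from consistency and stability. The correctors are estimated in Section \ref{sec:corr}. Sections \ref{sec:cons} and \ref{sec:stab} prove consistency and stability. Section \ref{sec:long} treats infinite time, and Section \ref{sec:opt} gives the lower bounds.

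\section{Main result}\label{sec:main}

Let $I=[0,T]$ or $I=[0,\infty)$. We work under the following hypotheses.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item[1.] \textbf{Material.} The functions $a$, $K$, $M_s$ are periodic, bounded and measurable, and $a$ is symmetric and uniformly positive definite. The boundary $\partial\Omega$ is smooth, and $\ha\in C^\infty(\overline\Omega)$ is independent of time.
\item[2.] \textbf{Homogenized solution.} The map $\m_0\in L^\infty(I;H^5(\Omega))$ takes values in $S^2$ and solves \eqref{LLG0}.
\end{enumerate}
\end{assumption}

Write $X=H^1(\Omega;\R^3)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $(\cdot,\cdot)$ for the $L^2$ product. Repeated indices are summed. The weak form of $-\m\times\mathcal H^\epsilon(\m)$ is the functional $\T^\epsilon(\m)\in X^*$ given by
\[
\langle\T^\epsilon(\m),\varphi\rangle=\int_\Omega a^\epsilon_{kl}(\m\times\partial_l\m)\cdot\partial_k\varphi+\big(\m\times(B^\epsilon\m-\f^\epsilon),\varphi\big).
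\]
A \emph{weak solution} of \eqref{LLG} is a map $\m^\epsilon\in C(I;L^2)\cap L^\infty(I;H^1(\Omega;S^2))$ with $\alpha\partial_t\m^\epsilon\in L^2(I;L^2)$ such that
\begin{gather}
\partial_t\m^\epsilon-\alpha\,\m^\epsilon\times\partial_t\m^\epsilon=\T^\epsilon(\m^\epsilon)\quad\text{in }L^2_{\mathrm{loc}}(I;X^*),\label{weak}\\
D(t):=\G^\epsilon[\m^\epsilon(0)]-\G^\epsilon[\m^\epsilon(t)]-\alpha\int_0^t\|\partial_t\m^\epsilon\|_2^2\ge0\quad\text{for }t\in I.\label{defect}
\end{gather}
Throughout, terms with a factor $\alpha$ are absent when $\alpha=0$. This is the usual class of solutions \cite{AS}, and it contains the strong solutions considered in \cite{CLS}. Uniqueness is not assumed.

The Neumann corrector is $\Phi_j=x_j+\psi_j$, where $\psi_j\in H^1(\Omega)$ has mean zero and
\begin{equation}\label{psi}
\int_\Omega a^\epsilon(e_j+\nabla\psi_j)\cdot\nabla\phi=\int_\Omega a^0e_j\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega).
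\end{equation}
The corrected error is
\[
E^\epsilon(t)=\|\m^\epsilon(t)-\m_0(t)-\psi_j\partial_j\m_0(t)\|_{H^1(\Omega)}.
\]

\begin{theorem}\label{thm:1}
Under Assumption \ref{ass} there are $\epsilon_0,C>0$ such that the following holds for $0<\epsilon\le\epsilon_0$, every weak solution $\m^\epsilon$ of \eqref{LLG}, and every $t\in I$.
\begin{enumerate}
\item[(a)] For any $\alpha\ge0$ and any initial datum,
\begin{equation}\label{maina}
\|\m^\epsilon(t)-\m_0(t)\|_{L^2(\Omega)}+E^\epsilon(t)\le Ce^{Ct}\big(\epsilon+E^\epsilon(0)\big).
\end{equation}
The constants depend only on $\Omega$, the material, $\ha$, and upper bounds for $\alpha$ and $\|\m_0\|_{L^\infty(I;H^5)}$.
\item[(b)] If $\alpha>0$ and $\m^\epsilon(0)=\m_0(0)$, then
\begin{equation}\label{mainb}
\|\m^\epsilon(t)-\m_0(t)\|_{L^2(\Omega)}+\min\{1,\sqrt t\}\,E^\epsilon(t)\le Ce^{Ct}\epsilon .
\end{equation}
Here the constants depend also on $\alpha$.
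\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
In addition to Assumption \ref{ass}, let $\alpha>0$, $I=[0,\infty)$ and $\m_0\in L^\infty(I;H^6)$. Suppose that $\m_0(t)\to\m_\infty$ in $L^2$ as $t\to\infty$, and that the second variation of $\G^0$ at $\m_\infty$ is positive, that is,
\begin{equation}\label{nondeg}
\int_\Omega a^0\nabla\varphi\cdot\nabla\varphi+(B^0\varphi,\varphi)+\int_\Omega\big(\m_\infty\cdot\mathcal H^0(\m_\infty)\big)|\varphi|^2>0
\end{equation}
for all nonzero $\varphi\in X$ with $\varphi\cdot\m_\infty=0$. Then \eqref{maina} and \eqref{mainb} hold without the factor $e^{Ct}$, with constants that depend also on $\alpha$ and $\m_0$.
\end{theorem}

\begin{remark}
Data with $E^\epsilon(0)\le C\epsilon$ always exist: by \eqref{vclose} below, one can normalize $\m_0(0)+\psi_j\partial_j\m_0(0)$ to unit length. The data of \cite{CLS} solve $\bdiv(a^\epsilon\nabla\m^\epsilon(0))=\bdiv(a^0\nabla\m_0(0))$ with natural boundary conditions. If the free additive constant is fixed by equating the means, they also satisfy $E^\epsilon(0)\le C\epsilon$. Indeed, with $q_j$ as in Lemma \ref{lem:psi}, the corrected initial error $\mathbf y$ has mean $O(\epsilon)$ and
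\[
\int_\Omega a^\epsilon\nabla\mathbf y\cdot\nabla\mathbf y=\int_\Omega q_{jk}\,\partial_k\partial_j\m_0\cdot\mathbf y-\int_\Omega\psi_j\,a^\epsilon\nabla\partial_j\m_0\cdot\nabla\mathbf y\le C\epsilon\|\mathbf y\|_X .
\]
\end{remark}

\begin{remark}
Both rates are optimal by Theorem \ref{thm:opt}. That theorem also shows that $\|\m^\epsilon-\m_0\|_{H^1}$ does not tend to zero in general. The bound $\epsilon^{1/2}$ in \cite[Theorem 1]{CLS} must therefore be read with a corrector.
\end{remark}

\begin{remark}
A stability hypothesis is needed in Theorem \ref{thm:2}. Take constant coefficients with $K=\mu_0=0$, $\f^0=-e_3$ and $\m_0\equiv e_3$. The angle $\vartheta$ between $e_3$ and a spatially constant solution obeys $(1+\alpha^2)\vartheta'=\alpha\sin\vartheta$. An initial error $\epsilon$ thus reaches order one at a time of order $|\ln\epsilon|$. We do not know whether the $L^2$ bound in \eqref{mainb} remains true for $\alpha=0$.
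\end{remark}

\subsection{Notation and the approximate solution}

The operator $\hd$ is symmetric on $L^2(\Omega)$. It is bounded on $L^p(\Omega)$ for $1<p<\infty$ by the Calder\'on-Zygmund theorem. It is bounded on each $H^k(\Omega)$ by regularity for the transmission problem; see \cite{CF} and \cite[Chapter 4]{McL}. Since
\[
(1+\alpha^2)\partial_t\m_0=-\m_0\times\mathcal H^0(\m_0)-\alpha\,\m_0\times(\m_0\times\mathcal H^0(\m_0)),
\]
Assumption \ref{ass} and the Sobolev embedding give
\begin{equation}\label{kappa}
\|\m_0\|_{W^{2,\infty}}\le C,\qquad \kappa(t):=\|\partial_t\m_0(t)\|_{H^3}\le C,\qquad \|\partial_t^2\m_0\|_{H^1}\le C\kappa .
\end{equation}

Let $L=-\bdiv(a^\epsilon\nabla\,\cdot\,)$ be the nonnegative self-adjoint operator on $L^2(\Omega;\mathbb C)$ with natural boundary condition. We use the corrector $\Psi_j=\psi_j-\theta_j$ on a time interval $I'$, in two cases:
\begin{align*}
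&\text{case (a):}&&\theta_j=0,&&I'=I;\\
&\text{case (b):}&&\theta_j(t)=\exp\Big(-\frac{tL}{\alpha+\ii}\Big)\psi_j,&&I'=I\cap(0,1].
\end{align*}
In case (b) we always assume $\alpha>0$ and $\m^\epsilon(0)=\m_0(0)$, and constants may depend on $\alpha$. Put
\[
\ell(t)=\|\partial_t\Psi\|_2+\big\||\partial_t\Psi|\nabla\Psi\big\|_2+\big\||\Psi|\nabla\partial_t\Psi\big\|_2 .
\]

A complex number $\zeta$ acts on a vector $\boldsymbol\tau\perp\m_0$ by
\[
\zeta\star\boldsymbol\tau=(\operatorname{Re}\zeta)\,\boldsymbol\tau+(\operatorname{Im}\zeta)\,\m_0\times\boldsymbol\tau .
\]
With $\Pi(\mathbf z)=\mathbf z/|\mathbf z|$, define the approximate solution, the error and the residual by
\begin{equation*}
\begin{gathered}
\bv=\Pi(\m_0+\Psi_j\star\partial_j\m_0),\qquad \w=\m^\epsilon-\bv,\\
\bR=\partial_t\bv-\alpha\,\bv\times\partial_t\bv-\T^\epsilon(\bv).
\end{gathered}
\end{equation*}
The correction is orthogonal to $\m_0$, so the argument of $\Pi$ has length at least one. The quantity we estimate is
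\[
N(t)=\big(\|\w(t)\|_X^2+D(t)+\epsilon^2\big)^{1/2}.
\]
From now on $\epsilon$ is sufficiently small.

\subsection{Proof of Theorem \ref{thm:1}}

By Theorem \ref{thm:cons}, we have $\bR=\brho+\bsig$, with $\bsig=0$ in case (a), and
\begin{equation}\label{vclose}
\|\bv-\m_0\|_2+\|\bv-\m_0-\Psi_j\star\partial_j\m_0\|_X\le C\epsilon .
\end{equation}
Theorem \ref{thm:stab} provides a locally absolutely continuous function $\F$ on $I'$ with
\begin{equation}\label{Fequiv}
cN^2-C\big(\|\w\|_2^2+\epsilon^2\big)\le\F\le CN^2 .
\end{equation}

In case (a), the same theorem gives
\begin{gather}
\F'+\frac\alpha2\|\partial_t\w\|_2^2\le C\kappa N^2,\label{Fa}\\
\frac{\mathrm d}{\mathrm dt}\|\w\|_2^2\le2\alpha\|\partial_t\w\|_2\|\w\|_2+CN^2.\label{L2a}
\end{gather}
For a large constant $A$, the function $W=\F+A(\|\w\|_2^2+\epsilon^2)$ is comparable to $N^2$. Young's inequality yields $W'\le CW$, with $C$ uniform for bounded $\alpha$. Hence
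\begin{equation}\label{restart}
N(t)\le Ce^{C(t-s)}N(s)\qquad\text{for }0\le s\le t,\quad t\in I .
\end{equation}
Since $D(0)=0$, estimate \eqref{maina} follows from \eqref{vclose}.

In case (b), Theorem \ref{thm:stab} states that $\F(0+)=0$, $\w(0)=0$, $\partial_t\w\in L^2(I';L^2)$, and
\begin{equation}\label{Fb}
\F'+\frac\alpha2\|\partial_t\w\|_2^2\le C\Big(\frac1{\sqrt t}+\frac\ell\epsilon\Big)N^2+\frac Ct\|\w\|_2N+C\|\bsig\|_2^2 .
\end{equation}
Hardy's inequality $\int_0^ts^{-2}\|\w\|_2^2\d s\le4\int_0^t\|\partial_t\w\|_2^2\d s$ shows that, for each $\delta>0$,
\[
\|\w(t)\|_2^2+\int_0^t\frac{\|\w\|_2}{s}N\d s\le\delta\int_0^t\|\partial_t\w\|_2^2\d s+C_\delta\int_0^tN^2\d s .
\]
By Lemma \ref{lem:layer} and Theorem \ref{thm:cons}, $\int_{I'}\ell\le C\epsilon$ and $\int_{I'}\|\bsig\|_2^2\le C\epsilon^2$. Integrate \eqref{Fb}, use \eqref{Fequiv}, and take $\delta$ small. We obtain
\[
N(t)^2\le C\epsilon^2+C\int_0^t\Big(\frac1{\sqrt s}+\frac{\ell(s)}\epsilon\Big)N(s)^2\d s .
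\]
Gr\"onwall's inequality gives $N\le C\epsilon$ on $I'$. Together with \eqref{vclose} and the bound $\|\theta(t)\|_{H^1}\le C\epsilon t^{-1/2}$ of Lemma \ref{lem:layer}, this proves \eqref{mainb} for $t\le1$.

If $1\in I$, we have in particular $E^\epsilon(1)^2+D(1)\le C\epsilon^2$. For $t>1$ we switch to the approximate solution of case (a) and apply \eqref{restart} with $s=1$. \qed

\section{Boundary and Initial Correctors}\label{sec:corr}

For $r>0$ let $\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<r\}$. Let $\eta_r$ be a Lipschitz cut-off with values in $[0,1]$, equal to $0$ on $\Omega_r$ and to $1$ outside $\Omega_{2r}$, with $|\nabla\eta_r|\le1/r$. Integration along the normals gives
\begin{equation}\label{strip}
\int_{\Omega_r}|F|\le Cr\|F\|_{W^{1,1}(\Omega)} .
\end{equation}
We record two more elementary estimates.

\begin{lemma}\label{lem:osc}
If $k\in L^4(Y)$ is periodic with mean $\bar k$, then
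\[
\Big|\int_\Omega(k^\epsilon-\bar k)F\Big|\le C\epsilon\|k\|_{L^4(Y)}\|F\|_{W^{1,1}(\Omega)} .
\]
\end{lemma}

\begin{proof}
The periodic solution of $\Delta\phi=k-\bar k$ has $\nabla\phi\in W^{1,4}(Y)\subset C(Y)$. Write $k^\epsilon-\bar k=\epsilon\,\bdiv(\nabla\phi)^\epsilon$, integrate by parts, and use the trace inequality in $W^{1,1}$.
\end{proof}

\begin{lemma}\label{lem:cacc}
Let $y\in H^1\cap L^\infty(\Omega;\mathbb C)$ and bounded $F,f$ satisfy
\[
\int_\Omega a^\epsilon\nabla y\cdot\nabla\phi=\int_\Omega(F\cdot\nabla\phi+f\phi)\qquad\text{for all }\phi\in H^1(\Omega).
\]
Then, for all $\varphi\in H^1(\Omega)$,
\[
\int_\Omega|\varphi|^2|\nabla y|^2\le C\int_\Omega\big(|F|^2+|f||y|\big)|\varphi|^2+C\int_\Omega|y|^2|\nabla\varphi|^2 .
\]
\end{lemma}

\begin{proof}
For Lipschitz $\varphi$, take $\phi=\bar y|\varphi|^2$ and use Young's inequality. The general case follows by density and Fatou's lemma.
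\end{proof}

\subsection{Neumann corrector}

By the De Giorgi-Nash theorem, $\chi_j$ is H\"older continuous with some exponent $\gamma\in(0,1)$. The periodic field $b_j=a(e_j+\nabla\chi_j)-a^0e_j$, with components $b_{jk}$, is divergence free and has mean zero. Thus
\[
b_{jk}=\partial_l\Sigma_{jkl},\qquad \Sigma_{jkl}=\partial_l\Delta^{-1}b_{jk}-\partial_k\Delta^{-1}b_{jl}.
\]
This flux corrector is bounded (cf.\ \cite{Sh}). Indeed, Caccioppoli's inequality gives $\int_{B_r}|b_j|\le Cr^{n-1+\gamma}$ on all balls of radius $r\le1$, and the kernel of $\nabla\Delta^{-1}$ is $O(|y|^{1-n})$. By skew-symmetry in $k,l$, for any Lipschitz $G$ with compact support in $\Omega$,
\begin{equation}\label{skew}
\int_\Omega\big(Gb^\epsilon_{jk}+\epsilon\Sigma^\epsilon_{jkl}\partial_lG\big)\partial_k\phi=0\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}

Set
\[
z_j=\psi_j-\epsilon\chi_j^\epsilon,\qquad q_j=a^\epsilon(e_j+\nabla\psi_j)-a^0e_j=b_j^\epsilon+a^\epsilon\nabla z_j .
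\]
By \eqref{psi}, $q_j$ is orthogonal to all gradients, and $\bdiv(a^\epsilon\nabla z_j)=0$ in $\Omega$. The $L^3$ bound below is of the type proved in \cite{Su,Sh}. We derive it together with the estimate for $q_j$, which avoids a logarithmic loss in $H^1$.

\begin{lemma}\label{lem:psi}
For $F\in W^{1,3/2}(\Omega;\R^n)$ and $0<r\le1$,
\begin{gather}
\|\psi\|_3+\big\||\psi|\nabla\psi\big\|_2\le C\epsilon,\qquad \|\psi\|_\infty\le C\epsilon^{1/2},\label{psi1}\\
\Big|\int_\Omega q_j\cdot F\Big|\le C\epsilon\|F\|_{W^{1,3/2}},\label{flux}\\
\|\nabla z\|_2\le C\epsilon^{1/2},\qquad \|(1-\eta_r)z\|_2+r\|\nabla(\eta_rz)\|_2\le C\epsilon r^{1/6}.\label{z}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the energy bound.} Let $\tilde b_j$ be the field in parentheses in \eqref{skew} with $G=\eta_\epsilon$. The difference $g_j=b_j^\epsilon-\tilde b_j$ vanishes outside $\Omega_{2\epsilon}$, a set which meets $O(\epsilon^{1-n})$ cells. So $\|g_j\|_2\le C\epsilon^{1/2}$. The field
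\[
\tilde q_j=q_j-\tilde b_j=a^\epsilon\nabla z_j+g_j
\]
is orthogonal to gradients. Testing it with $\nabla z_j$ gives $\|\nabla z_j\|_2\le C\epsilon^{1/2}$.

\emph{Step 2: a weak estimate.} Fix $j$ and define
\[
\Lambda(F)=\int_\Omega(\tilde q_j-a^0\nabla z_j)\cdot F=\int_\Omega g_j\cdot F+\int_\Omega\nabla z_j\cdot(a^\epsilon-a^0)F .
\]
Step 1 gives $|\Lambda(F)|\le C\epsilon^{1/2}\|F\|_2$. Let $G$ be a Lipschitz field that vanishes on $\Omega_{2\epsilon}$. We have $(a^\epsilon-a^0)G=G_k(b_k^\epsilon-a^\epsilon\nabla(\epsilon\chi_k^\epsilon))$. Using \eqref{skew} and $\bdiv(a^\epsilon\nabla z_j)=0$, we find
\[
\Lambda(G)=-\epsilon\int_\Omega\Sigma^\epsilon_{kpl}\,\partial_lG_k\,\partial_pz_j+\epsilon\int_\Omega\chi_k^\epsilon\,a^\epsilon\nabla z_j\cdot\nabla G_k .
\]
Consequently
\[
|\Lambda(F)|\le C\epsilon^{1/2}\big(\|F-G\|_2+\epsilon\|\nabla G\|_2\big).
\]

Let $\|F\|_{W^{1,3/2}}=1$. Extend $F$ to $\R^n$, and let $F^\sharp$ be its mollification at scale $\epsilon$. Both $|F-F^\sharp|$ and $\epsilon|\nabla F^\sharp|$ are bounded by the convolution of $|\nabla F|$ with $C|x|^{1-n}\mathcal X_{B_\epsilon}$. This kernel has $L^{6/5}$ norm $C\epsilon^{1-n/6}$. Young's convolution inequality gives
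\[
\|F-F^\sharp\|_2+\epsilon\|\nabla F^\sharp\|_2\le C\epsilon^{1/2}.
\]
Since $W^{1,3/2}\subset L^3$, the function $|F^\sharp|^2$ is bounded in $W^{1,1}$. So \eqref{strip} gives $\|F^\sharp\|_{L^2(\Omega_{4\epsilon})}\le C\epsilon^{1/2}$. The choice $G=\eta_{2\epsilon}F^\sharp$ now proves
\begin{equation}\label{Lambda}
|\Lambda(F)|\le C\epsilon\|F\|_{W^{1,3/2}} .
\end{equation}

\emph{Step 3: duality.} Given $f\in L^{3/2}$ of mean zero and $F\in W^{1,3/2}$, let $y\in H^1(\Omega)$ solve
\[
\int_\Omega a^0\nabla y\cdot\nabla\phi=\int_\Omega(f\phi+a^0F\cdot\nabla\phi)\qquad\text{for all }\phi\in H^1(\Omega).
\]
Elliptic regularity for the Neumann problem \cite{ADN} gives
\[
\|\nabla y\|_{W^{1,3/2}}\le C(\|f\|_{3/2}+\|F\|_{W^{1,3/2}}).
\]
If $F=0$, then $\Lambda(\nabla y)=-\int_\Omega fz_j$. The mean of $z_j$ is $O(\epsilon)$, so \eqref{Lambda} yields $\|z\|_3+\|\psi\|_3\le C\epsilon$. If $f=0$, then $\Lambda(F-\nabla y)=\int_\Omega\tilde q_j\cdot F$. Also $|\int_\Omega\tilde b_j\cdot F|\le C\epsilon\|\nabla F\|_1$, because $\tilde b_{jk}=\partial_l(\epsilon\eta_\epsilon\Sigma^\epsilon_{jkl})$. This proves \eqref{flux}.

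By Caccioppoli's and H\"older's inequalities, the left side of the second estimate in \eqref{z} is at most $C\|z\|_{L^2(\Omega_{2r})}\le Cr^{1/6}\|z\|_3$. This proves \eqref{z}.

\emph{Step 4: the remaining bounds in \eqref{psi1}.} Let $A_s=\{\pm\psi_j>s\}$ with $s\ge s_0=\epsilon^{1/2}$. The $L^3$ bound gives $|A_s|\le C\epsilon^{3/2}\le|\Omega|/2$. Test \eqref{psi} with $(\pm\psi_j-s)_+$ and use the Sobolev-Poincar\'e inequality. This gives
\[
(s'-s)|A_{s'}|^{1/6}\le C|A_s|^{1/2}\qquad\text{for }s'>s\ge s_0.
\]
By Stampacchia's iteration \cite[Lemme 4.1]{St}, $A_s$ is null for $s=s_0+C|A_{s_0}|^{1/3}$. Thus $\|\psi\|_\infty\le C\epsilon^{1/2}$.

Finally, test \eqref{psi} with $|\psi|^2\psi_j$ and sum over $j$:
\[
\int_\Omega|\psi|^2a^\epsilon\nabla\psi_j\cdot\nabla\psi_j+\frac12\int_\Omega a^\epsilon\nabla|\psi|^2\cdot\nabla|\psi|^2\le C\int_\Omega|\psi|^2|\nabla\psi| .
\]
Hence $\||\psi|\nabla\psi\|_2\le C\|\psi\|_2\le C\epsilon$.
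\end{proof}

\subsection{Initial layer}

We use the Gaussian bound for real symmetric uniformly elliptic operators with Neumann condition; see \cite[Chapter 3]{Da} and \cite[Chapters 6 and 7]{Ou}. For $|\arg\zeta|\le\vartheta<\pi/2$ and $0<|\zeta|\le2$, the kernel of $e^{-\zeta L}$ satisfies
\begin{equation}\label{gauss}
|\Gamma_\zeta(x,x')|\le C|\zeta|^{-n/2}e^{-c|x-x'|^2/|\zeta|}.
\end{equation}
The constants depend only on $\Omega$, $\vartheta$ and the ellipticity bounds. By Cauchy's formula, $\zeta\partial_\zeta\Gamma_\zeta$ satisfies a bound of the same form for $|\zeta|\le1$.

\begin{lemma}\label{lem:layer}
In both cases, for $t\in I'$ and $\varphi\in H^1(\Omega)$,
\begin{gather}
\|\Psi\|_3+\big\||\Psi|\nabla\Psi\big\|_2\le C\epsilon,\qquad \|\Psi\|_\infty\le C\epsilon^{1/2},\label{P1}\\
\|\varphi\nabla\Psi\|_2\le C\|\varphi\|_2+C\|\Psi\|_\infty\|\nabla\varphi\|_2.\label{P2}
\end{gather}
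In case (b), moreover, $\Psi\in C([0,1];H^1)\cap H^1(0,1;L^2)$, $\Psi(0)=0$, and
\begin{gather}
\|\partial_t\Psi\|_\infty\le Ct^{-1/2},\qquad \|\varphi\nabla\partial_t\Psi\|_2\le Ct^{-1/2}\|\nabla\varphi\|_2+Ct^{-1}\|\varphi\|_2,\label{P3}\\
\sqrt t\,\|\theta(t)\|_{H^1}+\int_0^1\ell\le C\epsilon,\qquad \int_0^1\Big(\big\||\Psi|\partial_t\Psi\big\|_2^2+\|\nabla\theta\|_2^2\Big)\le C\epsilon^2.\label{P4}
\end{gather}
\end{lemma}

\begin{proof}
Case (a) follows from Lemmas \ref{lem:cacc} and \ref{lem:psi}. In case (b), put $\zeta=t/(\alpha+\ii)$, so that $\operatorname{Re}\zeta\ge ct$. The spectral theorem gives the stated regularity of $\Psi$. Since $\|\psi\|_2\le C\epsilon$, it also gives the two bounds for $\theta$ in \eqref{P4}. By \eqref{gauss}, the operators $e^{-\zeta L}$ and $tLe^{-\zeta L}$ are uniformly bounded on $L^p$ for $1\le p\le\infty$. The bounds for $\|\Psi\|_3$ and $\|\Psi\|_\infty$ therefore follow from \eqref{psi1}.

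Apply Lemma \ref{lem:cacc} to $y=\Gamma_\zeta(x,\cdot)$, with $F=0$, $f=-\partial_\zeta\Gamma_\zeta(x,\cdot)$ and $\varphi=e^{|x-\cdot|/\sqrt t}$. We get $\|\varphi\nabla y\|_2\le Ct^{-1/2-n/4}$. The Cauchy-Schwarz inequality then gives $\|\nabla y\|_1\le Ct^{-1/2}$. By \eqref{psi},
\[
(\alpha+\ii)\partial_t\Psi_j(x)=(Le^{-\zeta L}\psi_j)(x)=\int_\Omega(a^0-a^\epsilon)e_j\cdot\nabla y .
\]
Using also $\partial_t\Psi(t)=e^{-\zeta L/2}(\partial_t\Psi)(t/2)$, we conclude that
\begin{equation}\label{small t}
\|\partial_t\Psi\|_\infty\le Ct^{-1/2},\qquad \|\Psi\|_\infty\le Ct^{1/2},\qquad \|\partial_t^2\Psi\|_\infty\le Ct^{-3/2}.
\end{equation}
The function $\Psi_j$ satisfies
\[
\int_\Omega a^\epsilon\nabla\Psi_j\cdot\nabla\phi=\int_\Omega(a^0-a^\epsilon)e_j\cdot\nabla\phi-(\alpha+\ii)\int_\Omega\phi\,\partial_t\Psi_j .
\]
Apply Lemma \ref{lem:cacc} to this equation and to its time derivative. In view of \eqref{small t}, this proves \eqref{P2} and \eqref{P3}.

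Next we estimate $\ell$. By \eqref{P2} with $\varphi=\partial_t\Psi_j$, then \eqref{small t} and the spectral theorem,
\[
\ell(t)\le C\|\partial_t\Psi(t)\|_2+Ct^{1/2}\|\nabla\partial_t\Psi(t)\|_2\le C\|(\partial_t\Psi)(t/2)\|_2 .
\]
For $t\le1$ the spectral theorem also gives
\[
\|Le^{-\zeta L}\phi\|_2\le C\min\big\{t^{-1/2}\|\nabla\phi\|_2,\ t^{-1}\|\phi\|_2,\ t^{-3/2}\|\phi\|_{(H^1)^*}\big\}.
\]
Split $\psi=\epsilon\chi^\epsilon+\eta_rz+(1-\eta_r)z$ with $r=\sqrt t$. The first term is bounded in $H^1$, and it is $O(\epsilon^2)$ in $(H^1)^*$ by Lemma \ref{lem:osc}. The other two are controlled by \eqref{z}. Hence
\[
\|\partial_t\Psi(t)\|_2\le C\min\{t^{-1/2},\epsilon^2t^{-3/2}\}+C\epsilon t^{-11/12},
\]
and so $\int_0^1\ell\le C\epsilon$. Integrating $\partial_t(\Psi\otimes\nabla\Psi)$ from $0$ gives $\||\Psi|\nabla\Psi\|_2\le C\epsilon$.

Finally, $t\|\partial_t\Psi\|_2\le C\|\psi\|_2\le C\epsilon$. Therefore $\||\Psi|\partial_t\Psi\|_2^2\le Ct\|\partial_t\Psi\|_2^2\le C\epsilon\ell$, which completes \eqref{P4}.
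\end{proof}

\section{Consistency Estimate}\label{sec:cons}

\subsection{The stray field}

\begin{lemma}\label{lem:stray}
We have $\|B^\epsilon-B^0\|_{X\to X^*}+\|\f^\epsilon-\f^0\|_{X^*}\le C\epsilon$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:osc} handles the anisotropy and the applied field. By symmetry and polarization, it remains to show that
\[
(\hd[M^\epsilon\varphi],M^\epsilon\varphi)=(M^0)^2(\hd[\varphi],\varphi)+(\mathbf H^0_{\mathrm d}\varphi,\varphi)+O(\epsilon)
\]
for $\varphi\in H^1(\Omega;\R^n)$ of norm one. Write $M_s=M^0+\widetilde M$. The mixed term $2M^0\int_\Omega\widetilde M^\epsilon\,\hd[\varphi]\cdot\varphi$ is $O(\epsilon)$ by Lemma \ref{lem:osc}, since $\hd$ is bounded on $H^1(\Omega)$.

Extend all fields by zero, and let $P$ be the orthogonal projection onto gradients in $L^2(\R^n)$. Then $\hd=-P$, and we must prove
\begin{equation}\label{diag}
\|P(\widetilde M^\epsilon\varphi)\|^2_{L^2(\R^n)}=-(\mathbf H^0_{\mathrm d}\varphi,\varphi)+O(\epsilon).
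\end{equation}
The field $V=\nabla U$ is bounded, and $H=\nabla^2U$ lies in $L^p(Y)$ for all $p<\infty$. With $G=\eta_\epsilon\varphi$, define
\[
F=-\nabla(\epsilon V^\epsilon\cdot G),\qquad F'_k=\partial_l\big(\epsilon V_k^\epsilon G_l-\epsilon V_l^\epsilon G_k\big).
\]
Then $PF=F$ and $PF'=0$. Up to errors bounded by $C\epsilon|\nabla G|$, these fields equal $-H^\epsilon G$ and $H^\epsilon G+\widetilde M^\epsilon G$, respectively. Thus $Z=\widetilde M^\epsilon\varphi-F-F'$ and $Z'=F+H^\epsilon\varphi$ vanish outside $\Omega$ and satisfy, in $\Omega$,
\[
|Z|+|Z'|\le C(1+|H^\epsilon|)|\varphi|\mathcal X_{\Omega_{2\epsilon}}+C\epsilon|\nabla\varphi| .
\]
By \eqref{strip}, both $|\varphi|^2$ and $(1-\eta_{2\epsilon})|\varphi|^2$ are bounded in $W^{1,1}(\Omega)$, and the latter has integral $O(\epsilon)$. Lemma \ref{lem:osc} with $k=(1+|H|)^2$ gives
\[
\|H^\epsilon\varphi\|_2\le C,\qquad \int_{\Omega_{2\epsilon}}(1+|H^\epsilon|)^2|\varphi|^2\le C\epsilon .
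\]
It follows that $\|Z\|_2^2+\|Z'\|_2^2+\int_\Omega|H^\epsilon\varphi|(|Z|+|Z'|)\le C\epsilon$. Therefore
\[
\|P(\widetilde M^\epsilon\varphi)\|_{L^2(\R^n)}^2=\|F\|_2^2+2(F,Z)+\|PZ\|_{L^2(\R^n)}^2=\|H^\epsilon\varphi\|_2^2+O(\epsilon).
\]
Integration by parts gives $\int_YH^2=\int_YH\Delta U=-\mathbf H^0_{\mathrm d}$. One more application of Lemma \ref{lem:osc} proves \eqref{diag}.
\end{proof}

\subsection{The residual}

\begin{theorem}[Consistency]\label{thm:cons}
Estimate \eqref{vclose} holds. Moreover $\bR=\brho+\bsig$, where both terms are locally Lipschitz from $I'$ to $X^*$ and
\begin{gather}
\|\brho\|_{X^*}\le C\epsilon,\qquad \|\partial_t\brho\|_{X^*}\le C(\epsilon\kappa+\ell),\label{rho}\\
|\bsig|\le C\big(|\Psi||\partial_t\Psi|+|\nabla\theta|\big).\label{sigma}
\end{gather}
In particular $\bsig=0$ in case (a), and $\int_{I'}\|\bsig\|_2^2\le C\epsilon^2$ in case (b).
\end{theorem}

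\begin{proof}
Let $\fc$ denote any tensor that is a smooth function of $(\m_0,\nabla\m_0,\Psi)$ near the range of these variables, with bounds independent of $\epsilon$. Then
\[
|\fc|\le C,\qquad |\partial_t\fc|\le C(\kappa+|\partial_t\Psi|).
\]
We regard $\Psi$ as a real vector. The notation $\fc\,\Psi\,(A_1,A_2,\dots)$ stands for a sum of contractions of tensors $\fc\otimes\Psi\otimes A_k$.

The segment from $\m_0$ to $\m_0+\Psi_j\star\partial_j\m_0$ lies in $\{|\mathbf z|\ge1\}$, and $D\Pi(\m_0)$ fixes the vectors orthogonal to $\m_0$. Expanding $\Pi$ and $D\Pi$ along this segment, we obtain
\begin{equation}\label{expand}
\begin{aligned}
\bv&=\m_0+\fc\,\Psi,\\
\partial_k\bv&=(\delta_{jk}+\partial_k\Psi_j)\star\partial_j\m_0+\br_k,\\
\partial_t\bv&=\partial_t\m_0+\partial_t\Psi_j\star\partial_j\m_0+\fc\,\Psi\,\partial_t\Psi+\br_0,
\end{aligned}
\end{equation}
where
\[
\br_k=\fc\,\Psi\,(1,\nabla\Psi,\nabla^2\m_0),\qquad \br_0=\fc\,\Psi\,(\partial_t\m_0,\nabla\partial_t\m_0).
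\]
By \eqref{kappa}, \eqref{P1} and the definition of $\ell$,
\begin{equation}\label{rk}
\|\br_k\|_2+\|\br_0\|_{6/5}\le C\epsilon,\qquad \|\partial_t\br_k\|_2+\|\partial_t\br_0\|_{6/5}\le C(\epsilon\kappa+\ell).
\end{equation}
Here the terms with the most derivatives on $\m_0$ are bounded by $\|\Psi\|_3\|\nabla^2\partial_t\m_0\|_6$ and $\|\Psi\|_3\|\nabla\partial_t^2\m_0\|_2$. The first two lines of \eqref{expand} now give \eqref{vclose}.

Put $\J_j=\m_0\times\partial_j\m_0=\ii\star\partial_j\m_0$. Taking cross products in \eqref{expand} gives
\begin{equation}\label{cross}
\begin{aligned}
a^\epsilon_{kl}\,\bv\times\partial_l\bv&=\big(a^0_{kj}+q_{jk}-a^\epsilon_{kl}\partial_l\theta_j\big)\star\J_j+a^\epsilon_{kl}\br_l',\\
\partial_t\bv-\alpha\,\bv\times\partial_t\bv&=\partial_t\m_0-\alpha\,\m_0\times\partial_t\m_0\\
&\quad+\big((1-\ii\alpha)\partial_t\Psi_j\big)\star\partial_j\m_0+\fc\,\Psi\,\partial_t\Psi+\br_0'.
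\end{aligned}
\end{equation}
The remainders $\br_l',\br_0'$ have the same form as $\br_l,\br_0$ and satisfy \eqref{rk}.

Since $q_j$ is orthogonal to gradients, we have for $\varphi\in X$
\[
\int_\Omega q_{jk}\,\J_j\cdot\partial_k\varphi=-\int_\Omega q_{jk}\,\partial_k\J_j\cdot\varphi .
\]
Test the real part of $L\theta_j=(\alpha+\ii)\partial_t\Psi_j$ with $\J_j\cdot\varphi$, and the imaginary part with $(\m_0\times\J_j)\cdot\varphi$. The sum is
\begin{equation}\label{cancel}
\int_\Omega\big((a^\epsilon_{kl}\partial_l\theta_j)\star\J_j\big)\cdot\partial_k\varphi=\big(((\alpha+\ii)\partial_t\Psi_j)\star\J_j-\bsig',\varphi\big),
\end{equation}
where
\[
\bsig'=a^\epsilon_{kl}\big[(\operatorname{Re}\partial_l\theta_j)\,\partial_k\J_j+(\operatorname{Im}\partial_l\theta_j)\,\partial_k(\m_0\times\J_j)\big].
\]
Because $\ii(\alpha+\ii)=-(1-\ii\alpha)$, the terms linear in $\partial_t\Psi$ in \eqref{cross} and \eqref{cancel} cancel in $\bR$. Subtracting the weak form of \eqref{LLG0}, we arrive at $\bR=\brho+\bsig$ with $\bsig=\fc\,\Psi\,\partial_t\Psi-\bsig'$ and
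\begin{align*}
\langle\brho,\varphi\rangle={}&(\br_0',\varphi)-\int_\Omega a^\epsilon_{kl}\br_l'\cdot\partial_k\varphi+\int_\Omega q_{jk}\,\partial_k\J_j\cdot\varphi-(\g,\varphi)\\
&-\big((B^\epsilon-B^0)\m_0-(\f^\epsilon-\f^0),\varphi\times\m_0\big),\\
\g={}&\bv\times B^\epsilon(\bv-\m_0)+(\bv-\m_0)\times(B^\epsilon\m_0-\f^\epsilon).
\end{align*}
This gives \eqref{sigma}. Since $\Psi$ is smooth on $I'$ with values in $H^1\cap L^\infty$, the map $\bsig$ is locally bounded in $L^2$ and locally Lipschitz in $L^{6/5}\subset X^*$.

We check \eqref{rho} term by term. The first two terms are covered by \eqref{rk}. For the third, use \eqref{flux}, the fact that the product maps $H^1\times H^1$ boundedly into $W^{1,3/2}$, and the bounds $\|\J_j\|_{H^2}\le C$ and $\|\partial_t\J_j\|_{H^2}\le C\kappa$.

For the fourth term, $B^\epsilon$ is uniformly bounded on $L^2$ and $L^3$, and
\[
\|\bv-\m_0\|_3\le C\epsilon,\quad \|\partial_t(\bv-\m_0)\|_2\le C(\epsilon\kappa+\ell),\quad \|\partial_t\bv\|_2\le C(\kappa+\ell).
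\]
H\"older's inequality gives $\|\g\|_{6/5}\le C\epsilon$ and $\|\partial_t\g\|_{6/5}\le C(\epsilon\kappa+\ell)$. The last term and its time derivative are covered by Lemma \ref{lem:stray}.
\end{proof}

\section{Stability Analysis}\label{sec:stab}

In this section we drop the superscript $\epsilon$ from $\m^\epsilon,\G^\epsilon,\T^\epsilon,B^\epsilon,\f^\epsilon$, and we write time derivatives as subscripts. Define
\begin{gather*}
\p=\bv\times\bv_t,\qquad \h=\p+\alpha\bv_t,\qquad \bxi=\bv\times\w,\\
\lambda=a^\epsilon\nabla\bv\cdot\nabla\bv+\bv\cdot(B\bv-\f),\\
\Q(\varphi,\varphi')=\int_\Omega a^\epsilon\nabla\varphi\cdot\nabla\varphi'+(B\varphi,\varphi'),\qquad \cS(\varphi)=\Q(\varphi,\varphi)-\int_\Omega\lambda|\varphi|^2 .
\end{gather*}
Since $|\bv|=1$, we have $\bv_t=\p\times\bv$, $\h\cdot\bv=0$ and $\T(\bv)=\h\times\bv-\bR$. The modulated energy is
\begin{equation}\label{defF}
\F=\tfrac12\cS(\w)-\langle\brho,\bxi\rangle+D .
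\end{equation}

\subsection{Multiplier estimates}

For $\varphi\in X$ put
\[
[\varphi]=\kappa\|\varphi\|_X\quad\text{in case (a)},\qquad [\varphi]=t^{-1/2}\|\varphi\|_X+t^{-1}\|\varphi\|_2\quad\text{in case (b)}.
\]

\begin{lemma}\label{lem:mult}
Locally in $I'$, $\bv_t$ is bounded in $X\cap L^\infty$ and $\bv_{tt}$ is bounded in $L^2$. For $\varphi\in X$,
\begin{gather}
\big\||\varphi|\nabla\bv\big\|_2\le C\|\varphi\|_X,\qquad \|\bv_t\|_\infty\|\varphi\|_X+\big\||\varphi|\nabla\bv_t\big\|_2\le C[\varphi],\label{M1}\\
\int_\Omega|\lambda||\varphi|^2\le C\|\varphi\|_4^2+C\epsilon\|\nabla\varphi\|_2^2,\label{M2}\\
\int_\Omega\big(|\lambda_t|+|\p|^2\big)|\varphi|^2\le C[\varphi]\|\varphi\|_X.\label{M3}
\end{gather}
\end{lemma}

\begin{proof}
The map $\bv$ is a smooth function of $(\m_0,\nabla\m_0,\Psi)$. The chain rule and \eqref{kappa} give
\begin{gather*}
|\nabla\bv|\le C(1+|\nabla\Psi|),\qquad |\bv_t|\le C(\kappa+|\Psi_t|),\\
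|\nabla\bv_t|\le C(\kappa+|\Psi_t|)(1+|\nabla\Psi|)+C|\nabla^2\partial_t\m_0|+C|\nabla\Psi_t|,\\
|\bv_{tt}|\le C(\kappa+|\Psi_t|)^2+C\big(|\partial_t^2\m_0|+|\nabla\partial_t^2\m_0|+|\Psi_{tt}|\big).
\end{gather*}
The local bounds and \eqref{M1} follow from \eqref{P1}--\eqref{P3}, \eqref{small t} and $\|\nabla^2\partial_t\m_0\|_3\le C\kappa$. Estimate \eqref{M2} follows from \eqref{P1}, \eqref{P2} and $\|B\bv-\f\|_2\le C$. For \eqref{M3}, apply \eqref{M1} to
\[
\lambda_t=2a^\epsilon\nabla\bv\cdot\nabla\bv_t+\bv_t\cdot(B\bv-\f)+\bv\cdot B\bv_t,
\]
and note that $|\p|^2\le C\kappa$ in case (a) and $|\p|^2\le C/t$ in case (b).
\end{proof}

\subsection{The modulated energy}

\begin{lemma}\label{lem:id}
The function $\F$ is locally absolutely continuous on $I'$, and
\begin{equation}\label{identity}
\begin{aligned}
\F'+\alpha\|\w_t\|_2^2={}&\alpha(\w_t,\p\times\w)+\Q(\w,\p\times\w)-\frac12\int_\Omega\lambda_t|\w|^2\\
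&-\langle\brho_t,\bxi\rangle-\langle\brho,\p\times\bxi\rangle+\big(\bsig,\bv\times(\w_t-\p\times\w)\big).
\end{aligned}
\end{equation}
The last term is absent in case (a).
\end{lemma}

\begin{proof}
For $\mathbf n\in H^1(\Omega;S^2)$ and $\varphi\in X\cap L^\infty$, the symmetry of $a$ gives
\begin{equation}\label{TQ}
\langle\T(\mathbf n),\varphi\rangle=\Q(\mathbf n,\varphi\times\mathbf n)-(\f,\varphi\times\mathbf n).
\end{equation}
Decompose $\varphi=(\bv\times\varphi)\times\bv+(\bv\cdot\varphi)\bv$. Using \eqref{TQ}, $\bv\cdot\partial_k\bv=0$ and $\T(\bv)=\h\times\bv-\bR$, we get
\begin{equation}\label{EL}
\Q(\bv,\varphi)-(\f,\varphi)+(\h,\varphi)=\int_\Omega\lambda\,\bv\cdot\varphi-\langle\bR,\bv\times\varphi\rangle .
\end{equation}
Take $\varphi=\w$ and recall that $\bv\cdot\w=-\frac12|\w|^2$. Since $\G$ is quadratic,
\begin{equation}\label{static}
\G[\m]-\G[\bv]+(\h,\w)=\tfrac12\cS(\w)-\langle\bR,\bxi\rangle .
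\end{equation}
By \eqref{defect}, the function $\widetilde\F=\F-(\bsig,\bxi)$ can therefore be written as
\[
\widetilde\F=\G[\m(0)]-\alpha\int_0^t\|\m_t\|_2^2-\G[\bv]+(\h,\m).
\]
Both $\m$ and $\h$ belong locally to $L^2(I';X)\cap H^1(I';X^*)$. Hence $\widetilde\F$ is locally absolutely continuous, and the product rule applies to $(\h,\m)$.

By \eqref{TQ}, $\frac{\mathrm d}{\mathrm dt}\G[\bv]=\langle\T(\bv),\p\rangle$. Testing \eqref{weak} with $\p$ gives
\[
\langle\m_t,\p\rangle=\langle\T(\m),\p\rangle+\alpha(\m_t,\bv_t+\p\times\w).
\]
We also have $(\h_t,\bv)=-\alpha\|\bv_t\|_2^2$ and $\alpha(\bv_t,\p\times\w)=(\h,\p\times\w)$. Collecting terms,
\begin{equation}\label{Ftilde}
\begin{gathered}
\widetilde\F'=-\alpha\|\w_t\|_2^2+\alpha(\w_t,\p\times\w)+\mathcal I,\\
\mathcal I=(\h_t,\w)+(\h,\p\times\w)+\langle\T(\m)-\T(\bv),\p\rangle .
\end{gathered}
\end{equation}
By \eqref{TQ}, the last pairing equals
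\[
\Q(\bv_t,\w)+\Q(\bv,\p\times\w)-(\f,\p\times\w)+\Q(\w,\p\times\w).
\]

We now remove the terms linear in $\w$. Differentiate \eqref{EL} in time with $\varphi$ fixed:
\begin{equation}\label{ELt}
\Q(\bv_t,\varphi)+(\h_t,\varphi)=\int_\Omega(\lambda_t\bv+\lambda\bv_t)\cdot\varphi-\langle\bR_t,\bv\times\varphi\rangle-\langle\bR,\bv_t\times\varphi\rangle .
\end{equation}
By Lemma \ref{lem:mult}, each term is continuous in $\varphi\in X$. So for almost every $t$, \eqref{ELt} holds for all $\varphi$ at once. Add \eqref{ELt} with $\varphi=\w$ to \eqref{EL} with $\varphi=\p\times\w$. Since $\bv_t=\p\times\bv$,
\begin{equation}\label{jacobi}
\bv_t\cdot\w+\bv\cdot(\p\times\w)=0,\qquad \bv_t\times\w+\bv\times(\p\times\w)=\p\times\bxi .
\end{equation}
The terms containing $\lambda$ without a time derivative cancel, and we obtain
\[
\mathcal I=\Q(\w,\p\times\w)-\frac12\int_\Omega\lambda_t|\w|^2-\langle\bR_t,\bxi\rangle-\langle\bR,\p\times\bxi\rangle .
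\]
With \eqref{Ftilde}, this is \eqref{identity} in case (a).

In case (b), $\bxi$ is bounded and $\bxi_t$ is locally in $L^2(I';L^2)$. So we may add $\frac{\mathrm d}{\mathrm dt}(\bsig,\bxi)=\langle\bsig_t,\bxi\rangle+(\bsig,\bxi_t)$. By \eqref{jacobi}, $\bxi_t-\p\times\bxi=\bv\times(\w_t-\p\times\w)$, and \eqref{identity} follows.
\end{proof}

\subsection{Stability in $L^\infty(I';H^1(\Omega))$}

\begin{theorem}[Stability]\label{thm:stab}
The function $\F$ satisfies \eqref{Fequiv}. In case (a), \eqref{Fa} and \eqref{L2a} hold. In case (b), \eqref{Fb} holds, and $\F(0+)=0$, $\w(0)=0$, $\w_t\in L^2(I';L^2)$.
\end{theorem}

\begin{proof}
We have $\|\varphi\|_4^2\le\delta\|\nabla\varphi\|_2^2+C_\delta\|\varphi\|_2^2$ for every $\delta>0$. For small $\epsilon$, \eqref{M2} therefore gives
\begin{equation}\label{garding}
c\|\varphi\|_X^2-C\|\varphi\|_2^2\le\cS(\varphi)\le C\|\varphi\|_X^2 .
\end{equation}
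By \eqref{M1},
\[
\|\bxi\|_X\le C\|\w\|_X,\qquad \|\p\times\w\|_X+\|\p\times\bxi\|_X\le C[\w].
\]
In particular $|\langle\brho,\bxi\rangle|\le C\epsilon\|\w\|_X$, which proves \eqref{Fequiv}. By these bounds, \eqref{M3}, \eqref{rho} and Young's inequality, the right side of \eqref{identity} is at most
\[
\frac\alpha2\|\w_t\|_2^2+C\big([\w]+\epsilon\kappa+\ell\big)N+C\|\bsig\|_2^2 .
\]
A lower bound for $\alpha$ is needed only to absorb the term containing $\bsig$. Since $N\ge\epsilon$, this proves \eqref{Fa} and \eqref{Fb}.

Next, write
\begin{align*}
\m\times\partial_l\m-\bv\times\partial_l\bv&=\m\times\partial_l\w+\w\times\partial_l\bv,\\
\m\times(B\m-\f)-\bv\times(B\bv-\f)&=\m\times B\w+\w\times(B\bv-\f).
\end{align*}
With \eqref{M1}, these give
\begin{equation}\label{lip}
\|\T(\m)-\T(\bv)\|_{X^*}\le C\|\w\|_X .
\end{equation}
The error satisfies
\begin{equation}\label{erroreq}
\w_t=\alpha(\m\times\w_t+\w\times\bv_t)+\T(\m)-\T(\bv)-\bR .
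\end{equation}
In case (a), testing this equation with $\w$ proves \eqref{L2a}.

In case (b), Lemma \ref{lem:layer} and \eqref{expand} show that $\bv_t\in L^2(I';L^2)$ and that $\bv(t)\to\m_0(0)$ in $X$ as $t\to0$. Also $\m(t)\to\m(0)$ weakly in $X$ and strongly in $L^2$. By \eqref{defect} and lower semicontinuity, $\G[\m(t)]\to\G[\m(0)]$. Hence $\m(t)\to\m(0)$ strongly in $X$ and $D(t)\to0$. Thus $\w(t)\to0$ in $X$, and $\F(0+)=0$ by \eqref{defF}.
\end{proof}

\section{Estimates for All Time}\label{sec:long}

Assume the hypotheses of Theorem \ref{thm:2}. By interpolation, $\m_0(t)\to\m_\infty$ in $C^2(\overline\Omega)$. We use the approximate solution of case (a). We also allow $\epsilon=0$, which means $\bv=\m_0$, homogenized coefficients, and $\bR=0$. The relations \eqref{M2}, \eqref{static} and \eqref{garding} remain valid for $\epsilon=0$. Note that \eqref{static} holds for any $S^2$-valued map in $X$ in place of $\m$.

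\begin{lemma}\label{lem:coer}
There is $\delta\in(0,1)$ with the following property. If $0\le\epsilon\le\delta$, $t\ge1/\delta$, and $\w\in X$ satisfies $|\bv(t)+\w|=1$ and $\|\w\|_2\le\delta$, then $\cS(\w)\ge\delta\|\w\|_X^2$.
\end{lemma}

\begin{proof}
Otherwise there are $\epsilon_k\to0$, $t_k\to\infty$ and admissible $\w_k\to0$ in $L^2$ such that $\varphi_k=\w_k/\|\w_k\|_X$ satisfies $\limsup\cS_k(\varphi_k)\le0$. The index $k$ refers to $(\epsilon_k,t_k)$ and is not summed. Passing to a subsequence, $\varphi_k\to\varphi$ weakly in $X$ and strongly in $L^4$. By \eqref{garding}, $\varphi\ne0$. Since $\bv_k\cdot\varphi_k=-\frac12\w_k\cdot\varphi_k\to0$ in $L^1$, we have $\m_\infty\cdot\varphi=0$.

The classical lower bound of periodic homogenization \cite{JKO} states that
\[
\liminf_{k\to\infty}\int_\Omega a^{\epsilon_k}\nabla\varphi_k\cdot\nabla\varphi_k\ge\int_\Omega a^0\nabla\varphi\cdot\nabla\varphi .
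\]
Lemma \ref{lem:stray} gives $(B^{\epsilon_k}\varphi_k,\varphi_k)\to(B^0\varphi,\varphi)$. By \eqref{expand}, \eqref{rk} and \eqref{z},
\[
\partial_l\bv=\big(\delta_{jl}+(\partial_l\chi_j)^\epsilon\big)\partial_j\m_0+O(\epsilon^{1/2})\quad\text{in }L^2 .
\]
Periodic averaging and Lemma \ref{lem:stray} then show that $\lambda_k$ converges to $\lambda_\infty=-\m_\infty\cdot\mathcal H^0(\m_\infty)$ when tested against functions in $C^\infty(\overline\Omega)$. By \eqref{M2} and density, $\int_\Omega\lambda_k|\varphi|^2\to\int_\Omega\lambda_\infty|\varphi|^2$. Again by \eqref{M2}, $\int_\Omega|\lambda_k||\varphi_k-\varphi|^2\to0$. Hence $\int_\Omega\lambda_k|\varphi_k|^2\to\int_\Omega\lambda_\infty|\varphi|^2$.

The left side of \eqref{nondeg} is therefore at most $\liminf\cS_k(\varphi_k)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We first show that $\kappa\in L^1(0,\infty)$. Put
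\[
g(t)=\G^0[\m_0(t)]-\G^0[\m_\infty]=\alpha\int_t^\infty\|\partial_t\m_0\|_2^2 .
\]
Apply \eqref{static} and Lemma \ref{lem:coer} with $\epsilon=0$ and $\w=\m_\infty-\m_0(t)$. For large $t$,
\[
g(t)+\frac\delta2\|\w\|_X^2\le C\|\partial_t\m_0\|_2\|\w\|_2 .
\]
Thus $g\le C\|\partial_t\m_0\|_2^2=-Cg'/\alpha$, and $g$ decays exponentially. Since $\partial_t\m_0$ is bounded in $H^4$, interpolation gives $\kappa\le C\|\partial_t\m_0\|_2^{1/4}$. So $\int_k^{k+1}\kappa\le Cg(k)^{1/8}$, which is summable in $k$.

Now let $0<\epsilon\le\delta$, $\w=\m^\epsilon-\bv$ and $s=1/\delta$. Put $d=\epsilon+E^\epsilon(0)$ for \eqref{maina}, and $d=\epsilon$ for \eqref{mainb}. The proof of Theorem \ref{thm:1} covers $t\le s$ and gives $N(s)\le Cd$. As long as $\|\w\|_2\le\delta$ on $[s,t]$, Lemma \ref{lem:coer} gives $\F\ge cN^2-C\epsilon^2$ there. Integrating \eqref{Fa}, we obtain
\[
N(t)^2\le Cd^2+C\int_s^t\kappa N^2 .
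\]
Hence $N(t)\le C_1d$, where $C_1$ is independent of $t$ and $\epsilon$ and is chosen so that also $N(s)\le C_1d$.

If $C_1d<\delta$, the continuity of $\|\w\|_2$ extends this bound to all $t\ge s$, and \eqref{vclose} finishes the proof. If $C_1d\ge\delta$, the energy inequality alone bounds the left sides of \eqref{maina} and \eqref{mainb} by $C(1+d)\le C'd$.
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{theorem}\label{thm:opt}
Let Assumption \ref{ass} hold, with $\alpha\ge0$ fixed.
\begin{enumerate}
\item[(i)] Suppose that $E^\epsilon(t)=O(\epsilon)$ at some time $t$, and put $\m_1(x,y)=\chi_j(y)\partial_j\m_0(x,t)$. Then
\begin{gather*}
\liminf_{\epsilon\to0}\epsilon^{-1}\|\m^\epsilon(t)-\m_0(t)\|_2\ge\|\m_1\|_{L^2(\Omega\times Y)},\\
\lim_{\epsilon\to0}\|\nabla\m^\epsilon(t)-\nabla\m_0(t)\|_2=\|\nabla_y\m_1\|_{L^2(\Omega\times Y)}.
\end{gather*}
\item[(ii)] Let $I=[0,T]$, let $a$ and $M_s$ be constant, and let $K$ be smooth and nonconstant. Suppose that $(\m_0\cdot\bu)\,\m_0\times\bu\not\equiv0$ and $\m^\epsilon(0)=\m_0(0)$. Then $E^\epsilon(0)=0$, but $\sup_IE^\epsilon\ge c\epsilon$ for some $c>0$ and all small $\epsilon$.
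\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $r\in(0,1]$. By \eqref{z} and the hypothesis,
\[
\epsilon^{-1}\eta_r(\m^\epsilon-\m_0)=\eta_r\chi_j^\epsilon\partial_j\m_0+\mathbf y^\epsilon,
\]
with $\mathbf y^\epsilon$ bounded in $X$. Since $\chi_j$ has mean zero, Lemma \ref{lem:osc} shows that the $L^2$ product of the two terms on the right is $O(\epsilon)$. The lower limit is therefore at least $\|\eta_r\m_1\|_{L^2(\Omega\times Y)}$. Let $r\to0$.

By Lemma \ref{lem:psi} we also have $\partial_l(\m^\epsilon-\m_0)=(\partial_l\chi_j)^\epsilon\partial_j\m_0+O(\epsilon^{1/2})$ in $L^2$. Periodic averaging gives the second statement.

(ii) Here $\psi=0$. In case (a) we have $\bv=\m_0$, $E^\epsilon=\|\w\|_X$ and
\[
\bR=-(K^\epsilon-K^0)(\m_0\cdot\bu)\,\m_0\times\bu .
\]
Choose $\boldsymbol\phi\in C_c^\infty(\Omega\times(0,T);\R^3)$ with $\iint(\m_0\cdot\bu)(\m_0\times\bu)\cdot\boldsymbol\phi\ne0$. Test \eqref{erroreq} with $\varphi=\epsilon(K^\epsilon-K^0)\boldsymbol\phi$, which is bounded in $W^{1,\infty}(\Omega\times(0,T))$. By periodic averaging, $|\iint\bR\cdot\varphi|\ge c\epsilon$ for small $\epsilon$.

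Every other term is at most $C\sup_IE^\epsilon$. For $\T(\m^\epsilon)-\T(\m_0)$ this is \eqref{lip}, and for $\alpha\w\times\partial_t\m_0$ it is immediate. For $\w_t$ and $\alpha\m_0\times\w_t$, integrate by parts in time. For the remaining term $\alpha\w\times\w_t$, use that $\alpha\w_t$ is bounded in $L^2(I;L^2)$ by \eqref{defect}.
\end{proof}

\end{document}
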